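\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\ALCHIQ}{\ensuremath{\mathcal{ALCHIQ}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TS}{\mathcal{T}^{\Sigma}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\ST}{\mathbb{S}_{\mathcal{T}}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1}:}
\newcommand{\claimproof}[1]{\smallskip\noindent\emph{Proof of Claim #1}:}
\newcommand{\claimend}{\hfill$\dashv$\medskip}

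\title{Deciding uniform interpolation for the\\ description logic \ALCHIQ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The description logic \ALCHIQ{} combines inverse roles, number restrictions
and role inclusions. Its ontologies need not have uniform interpolants.
We prove that it is decidable whether a given ontology has one for a given
signature, and that an interpolant can be computed whenever it exists.

The main obstacle is that counting along a role hierarchy does not determine
which roles hold together between two elements. We represent this ambiguity
by weighted trees. If an interpolant exists, then the tree models whose
consistency with the ontology depends on the ambiguity fall into finitely
many classes, of computably bounded size. Once these are accounted for, the
problem reduces to two questions about tree automata. As a corollary,
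deductive conservative extensions in \ALCHIQ{} are decidable.
\end{abstract}

\section{Introduction}

\paragraph{Description logics}
Description logics are modal languages for writing ontologies
\cite{BHLS}. An ontology, or TBox, is a finite set of axioms that are
required to hold everywhere in a model. The basic logic \ALC{} is
polymodal logic. Three of its standard extensions add role inclusions
($\mathcal H$), inverse roles ($\mathcal I$) and qualified number
restrictions ($\mathcal Q$). Together they give \ALCHIQ, which is the logic
$\mathcal{SHIQ}$ without transitive roles. In modal terms it is a graded
two-way logic with inclusions between the accessibility relations.

\paragraph{Uniform interpolants and conservative extensions}
A uniform interpolant of a TBox $\T$ for a signature $\Sigma$ is a TBox over
$\Sigma$ that has the same $\Sigma$-consequences as $\T$. Such interpolants
are used to hide, reuse and summarise parts of an ontology \cite{JKK}.
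They may fail to exist even in \ALC, so their existence is a decision
problem. It is \textsc{ExpTime}-complete for the lightweight logic
$\mathcal{EL}$ \cite{LSW}, and Lutz \& Wolter \cite{LW} proved it
\textsc{2ExpTime}-complete for \ALC. These are the two logics for which the
recent survey \cite{JKK} reports decidability.

A closely related problem asks whether a TBox is a conservative extension
of a given part of it. This is decidable for \ALC{} \cite{GLW} and for
$\mathcal{ALCQI}$, and it becomes undecidable when nominals are added to the
latter \cite{LWW}. To our knowledge both problems have been open for \ALCHIQ.

\smallskip
\textbf{Our aim} is to settle them.

\begin{theorem}\label{thm.main}
It is decidable whether an \ALCHIQ{} TBox has a uniform interpolant for a
given signature. As a corollary, it is decidable whether one \ALCHIQ{} TBox
is a conservative extension of another.
\end{theorem}

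\paragraph{Two obstacles}
In \ALC, existence of an interpolant is a question about depth: can a
constraint on the visible symbols be transmitted over unbounded distances?
The combination of role inclusions and counting raises two further issues.

First, a constraint may be local and still inexpressible. Let
$\Sigma=\{r,s\}$, and let $\T$ consist of $r\sqsubseteq s$ and
\[
\top\sqsubseteq(\exists s.B\sqcap\forall r.\neg B)\sqcup
(\exists s.\neg B\sqcap\forall r.B).
\]
On trees, this says that every vertex has an $s$-successor which is not an
$r$-successor. Hence $\T$ entails
$({\geq}n\,r.\top)\sqsubseteq({\geq}n{+}1\,s.\top)$ for all $n$. But any
finitely many consequences of $\T$ hold in the tree in which $r=s$ and every
vertex has $N$ successors and $N$ predecessors, once $N$ is large. So there
is no interpolant.

Second, an interpolant may exist although its tree models cannot be
expanded to models of $\T$. Keep $\Sigma=\{r,s\}$. Let $\T$ say that every
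element has exactly two neighbours along each of $r,r^-,s,s^-$, and add
$t\sqsubseteq r$, $t\sqsubseteq s$ and $\top\sqsubseteq\exists t.\top$.
The counting axioms form an interpolant, because all elements of their
models satisfy the same $\Sigma$-concepts. In a tree where $r$ and $s$ are
disjoint, a witness for $t$ is available only after an $r$-successor has
been identified with an indistinguishable $s$-successor. With inverse roles,
indistinguishability is a symmetry of the entire tree, which a tree
automaton cannot check.

\paragraph{Our method}
We call a tree \emph{exceptional} if it satisfies the $\Sigma$-consequences
of $\T$ only by virtue of such identifications. The identifications can be
carried out in advance, and the result is a \emph{weighted tree}. Automata
on weighted trees can reason about all ways of undoing them
(Section~\ref{sec.covers}).

A counting argument shows that a symmetry of the relevant kind does not
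survive any visible change in one branch (Section~\ref{sec.cores}). So if an
interpolant exists, then up to equivalence there are only finitely many
exceptional trees, each made of a finite core with regular trees attached.
The central step is to bound these objects in terms of $\T$ alone, without
knowing the interpolant (Section~\ref{sec.exceptional}). After that, one test
deals with depth and another with the first obstacle
(Section~\ref{sec.interpolation}). The procedure uses decidability of monadic
second-order logic, and we do not determine the exact complexity of the
problem.

\paragraph{Related work}
The test for depth adapts the pumping argument on pairs of trees of Lutz \&
Wolter \cite{LW}, together with the gluing characterisation of shifts of
finite type \cite{LM}. Weighted trees are a version of the edge-indexed
graphs of Bass \& Kulkarni \cite{BK}. Running an automaton on a cover by
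moving up and down its base is in the spirit of Vardi's two-way automata
\cite{Vardi}. Our second test is a separability problem; such problems for
counting logics are studied by Kuijer et al.\ \cite{KTWZ}.
Koopmann \& Schmidt \cite{KS13,KS14} give calculi for forgetting in the
presence of role inclusions and counting, whose output may use fixpoints or
auxiliary symbols. Jung, Ko{\l}odziejski \& Wolter obtain non-elementary
lower bounds on the size of uniform interpolants in $\mathcal{ALCH}$
\cite{JKW25}, and undecidability of their existence in hybrid logic
\cite{JKW26}.

\section{Preliminaries}

\subsection{The description logic \ALCHIQ}

\paragraph{Syntax}
A \emph{role} is a role name $r$ or its inverse $r^-$, with $(r^-)^-=r$.
\emph{Concepts} are given by
\[
C ::= \top \mid A \mid \neg C \mid C\sqcap C \mid ({\geq}n\,r.C),
\]
where $A$ is a concept name, $r$ a role and $n\in\Nat$. The other
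connectives are the usual abbreviations. The \emph{depth} of a concept is the
nesting depth of its number restrictions. A \emph{TBox} is a finite set of
concept inclusions $C\sqsubseteq D$ and role inclusions $r\sqsubseteq s$.
A \emph{signature} is a finite set of concept and role names.

\paragraph{Semantics}
Concept names denote sets, role names denote binary relations, and $r^-$
denotes the converse of $r$. The concept $({\geq}n\,r.C)$ holds at an element
with at least $n$ $r$-successors in $C$, and $\sqsubseteq$ denotes set
inclusion. All of this can be expressed in two-variable logic with counting,
which is decidable \cite{GOR}.

Fix a TBox $\T$ and a signature $\Sigma$. Let $\TS$ be the set of all concept
and role inclusions over $\Sigma$ that $\T$ entails. The role inclusions in
$\TS$ form a finite computable set $H$.

\begin{definition}
A \emph{uniform interpolant} of $\T$ for $\Sigma$ is a finite subset of $\TS$
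that entails all of $\TS$. We call $\T$ a \emph{conservative extension} of
$\T_0\subseteq\T$ if $\T_0$ is a uniform interpolant of $\T$ for the
signature of $\T_0$.
\end{definition}

We may always add $H$ to an interpolant, and will do so. In particular, the
existence problem stays the same if only concept inclusions have to be
preserved, as in \cite{JKK}.

\subsection{Trees}

A \emph{link} is a nonempty set $\ell$ of $\Sigma$-roles that is closed upward
under $H$. Its inverse $\ell^-=\{r^-\mid r\in\ell\}$ is a link too. A link is
\emph{atomic} if it is connected in the graph that joins $r$ and $s$ whenever
$r\sqsubseteq s\in H$. The connected components of a link are atomic links.

We identify a link with its characteristic function. A \emph{weight} is a
sum of a nonempty countable family of links, so it maps $\Sigma$-roles to
$\Nat\cup\{\omega\}$. A finite weight is \emph{pure} if it equals $k\ell$ for
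an atomic link $\ell$, and \emph{mixed} otherwise. It is \emph{simple} if it
is an atomic link.

\begin{lemma}\label{lem.pure}
If a pure weight $k\ell$ is written as a sum of links, then every summand
is $\ell$.
\end{lemma}
\begin{proof}
Every summand is a subset of $\ell$. Let $r,s\in\ell$ with
$r\sqsubseteq s\in H$. Each of the $k$ summands containing $r$ contains $s$,
and only $k$ summands contain $s$. So $r$ and $s$ lie in the same summands.
Now use that $\ell$ is connected.
\end{proof}

Mixed weights can have several decompositions into atomic links. If
$r_1,r_2\sqsubseteq s$, for instance, then
$\{r_1,s\}+\{r_2,s\}=\{r_1,r_2,s\}+\{s\}$.

\begin{definition}
A \emph{weighted tree} is a nonempty countable undirected tree in which every
vertex is labelled by a set of concept names from $\Sigma$, and every ordered
pair of neighbours $(x,y)$ has a weight $w(x,y)$. It is a
\emph{$\Sigma$-tree} if each $w(x,y)$ is a link with inverse $w(y,x)$, and an
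\emph{atomic tree} if moreover all these links are atomic.
\end{definition}

A $\Sigma$-tree is an interpretation that satisfies $H$. On weighted trees we
let $({\geq}n\,r.C)$ hold at $x$ if the sum of $w(x,y)(r)$ over the neighbours
$y$ satisfying $C$ is at least $n$. The \emph{degree} of $x$ is
$\sum_{y,r}w(x,y)(r)$, and a tree is \emph{locally finite} if all degrees are
finite.

The \emph{type} $\tp(x)$ is the set of $\Sigma$-concepts that hold at $x$. We
write $x\equiv y$ for equality of types, and $x\equiv_k y$ for agreement on
concepts of depth at most $k$. In locally finite trees, $x\equiv_{k+1}y$ holds
iff $x$ and $y$ have the same label and send the same total weight to each
$\equiv_k$-class.

For neighbours $x,y$, the \emph{cone} at $(x,y)$ is the component of $y$ after
deleting the edge, rooted at $y$, together with the \emph{initial weights}
$w(x,y)$ and $w(y,x)$. We regard $x$ as the parent of $y$, and also speak of
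a cone at $y$. Its \emph{subcones} are the cones at $(p,z)$, where $z$ is one
of its vertices and $p$ is the parent of $z$. Cones are counted up to
isomorphism.

\subsection{Automata}\label{sec.automata}

We use three standard facts about monadic second-order logic (MSO).
\begin{enumerate}
\item[(A1)] Satisfiability of MSO sentences over countable labelled trees is
decidable, also when restricted to finitely branching trees \cite{Rabin}.
\item[(A2)] Every MSO sentence over rooted unordered trees can be translated
into a nondeterministic parity automaton with a threshold $N$, whose
transitions depend on the numbers of children in each state only up to $N$
\cite{Wal}.
\item[(A3)] For a nondeterministic parity automaton with $n$ states on trees
of bounded branching, one can choose a tree accepted from each state that
accepts anything, so that the chosen family is closed under subtrees. This
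follows from positional determinacy \cite{GTW}. We call these at most $n$
trees \emph{canonical}.
\end{enumerate}
The information on an edge is stored at its lower endpoint, and we always
let the state at a vertex determine this information.

We also need automata without a root or an acceptance condition.

\begin{definition}
A \emph{system} $\bbS$ has a finite set of \emph{ports} with an involution
$q\mapsto\bar q$. Each port has a link, and the links of $q$ and $\bar q$ are
inverse. The system further has a threshold $N\geq1$ and a set of
\emph{allowed stars}, where a star consists of a label and a multiset of
ports with multiplicities truncated at $N$.

A \emph{run} on a $\Sigma$-tree assigns to each ordered pair of neighbours
$(x,y)$ a port $q$ with link $w(x,y)$, and assigns $\bar q$ to $(y,x)$. At
every vertex, the label and the outgoing ports must form an allowed star.
A \emph{partial run} on a subtree $F$ does the same for the edges that meet
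$F$ and the stars at vertices of $F$.
\end{definition}

By K\"onig's lemma, a locally finite tree has a run iff every finite subtree
has a partial run. The following lemma is routine, and is proved in the
Appendix.

\begin{lemma}\label{lem.basic}
\begin{enumerate}
\item[(a)] Let $\T'$ be finite with $H\subseteq\T'\subseteq\TS$. If a
$\Sigma$-concept is satisfiable in a model of $\T'$, then it is satisfiable
in a locally finite atomic tree model of $\T'$.
\item[(b)] A type realised in a model of $\TS$ is realised in a countable
model of $\T$.
\item[(c)] One can compute a system $\ST$ with two properties. Every
$\Sigma$-tree with an $\ST$-run satisfies $\TS$. For every element $d$ of a
countable model of $\T$ there are a $\Sigma$-tree with an $\ST$-run and a map
$g$ from it to the model, with $d$ in its image, that preserves labels and
maps the neighbours of each $x$ bijectively, preserving links, onto the
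$\Sigma$-neighbours of $g(x)$.
\end{enumerate}
\end{lemma}

\section{Covers of weighted trees}\label{sec.covers}

\begin{definition}
A $\Sigma$-tree $Z$ \emph{covers} a weighted tree $W$ if there is a map
$h\colon Z\to W$ that preserves labels and adjacency, such that for all
$u\in Z$ and all neighbours $y$ of $h(u)$,
\[
w(h(u),y)=\sum\{w(u,v)\mid v\text{ a neighbour of }u,\ h(v)=y\}.
\]
The sum is taken with multiplicities. For rooted trees, $h$ must preserve
the root.
\end{definition}

Such a map is onto, and by induction on concepts it preserves types.

A colouring of a union of $\Sigma$-trees is \emph{equitable} if vertices of
the same colour $c$ have the same label and send the same total weight
$w(c,d)$ to the vertices of each colour $d$. Vertices of the same colour then
have the same type. On locally finite trees the colouring by types is
equitable.

\begin{lemma}\label{lem.base}
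If the roots of two $\Sigma$-trees have the same colour in an equitable
colouring of their union, then both trees cover a rooted weighted tree whose
weights are the nonzero $w(c,d)$.
\end{lemma}
\begin{proof}
Take as vertices the sequences of colours $c_0\cdots c_k$ that start with
the colour of the roots and satisfy $w(c_i,c_{i+1})\neq0$ and
$c_{i+1}\neq c_{i-1}$. Labels and weights are read off from the last colour.
A sequence ending in $c$ has exactly one neighbour ending in $d$ for each $d$
with $w(c,d)\neq0$. Map the roots to $c_0$. Map a child $v$ of $u$ to the
neighbour of $h(u)$ that ends in the colour of $v$.
\end{proof}

\begin{lemma}\label{lem.mso}
Given an MSO sentence $\varphi$ about rooted $\Sigma$-trees, one can compute a
partition of the weights into finitely many \emph{profiles}, and an MSO
sentence $\varphi^*$, such that a rooted weighted tree is covered by a model
of $\varphi$ iff it satisfies $\varphi^*$ when its weights are replaced by
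their profiles. For each choice of the entries that equal $\omega$, every
profile is definable in Presburger arithmetic.
\end{lemma}
\begin{proof}
Take an automaton for $\varphi$ as in (A2). Each state $q$ used below the
root determines the link $\ell_q$ from the parent. Consider the following
parity game on a weighted tree $W$. A position $(x,y,q)$ stands for a vertex
in state $q$ that lies over $y$ and whose parent lies over $x$. Builder
chooses a countable multiset $M_z$ of states for each neighbour $z$ of $y$.
The links of the states in $M_z$ must add up to $w(y,z)$, where $\ell_q^-$ is
included as a further summand if $z=x$. The union of the $M_z$ must be
permitted by a transition from $q$ at the label of $y$. Her opponent picks
$z$ and $q'\in M_z$, and play continues at $(y,z,q')$. The initial position
is the same, without a parent. Winning strategies of Builder correspond to
covers of $W$ with accepting runs.

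Only the truncations of the $M_z$ at the threshold matter. Let the profile of
a weight record which truncated multisets are available for it, without a
parent and for each possible parent link. This gives finitely many
Presburger-definable profiles. An ordered edge of a rooted tree is determined
by its lower endpoint and a direction, so a set of positions is coded by a
fixed number of sets of vertices. The operator ``Builder can force the next
position into this set'' is MSO-definable from the profiles. Her winning
region is a nested fixpoint of this operator, and hence is MSO-definable too.
\end{proof}

The next lemma says that a difference travels through a cone at exactly unit
speed, and never disappears.

\begin{lemma}\label{lem.speed}
Let two locally finite weighted trees have the same cone at $(x_1,y_1)$ and
at $(x_2,y_2)$. Let $d$ be least with $x_1\not\equiv_d x_2$, and $d=\infty$ if
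$x_1\equiv x_2$. If $z_1,z_2$ are corresponding vertices of the cone at
distance $j$ from $x_1,x_2$, then $z_1\equiv_k z_2$ iff $k<d+j$.
\end{lemma}
\begin{proof}
Agreement for $k<d+j$ follows by induction on $k$, because all neighbours
of $z_i$ have distance at least $j-1$ from $x_i$. For disagreement, use
induction on $j$. Put $k=d+j-1$. The parents $p_1,p_2$ of $z_1,z_2$ differ at
depth $k$, whereas corresponding children agree at depth $k$. So $z_1$ and
$z_2$ send different finite weights to the $\equiv_k$-class of $p_1$, and
$z_1\not\equiv_{k+1}z_2$.
\end{proof}

\section{Folds and cores}\label{sec.cores}

All trees in this section are locally finite.

\subsection{Folds}

A \emph{class} is the set $Q$ of types realised in some atomic tree. For
types $c,d\in Q$, let $w(c,d)$ be the total weight that a vertex of type $c$
sends to vertices of type $d$. Call $c$ and $d$ \emph{adjacent} if this is
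nonzero. A weighted tree that realises one type of $Q$ realises exactly the
types in $Q$, and we say that it \emph{belongs to} $Q$. The distance from a
vertex to the nearest vertex of type $c$ is the distance from its type to $c$
in the adjacency graph.

A type $c$ is \emph{mixed} if some $w(c,d)$ is mixed. A class with a mixed
type is \emph{ambiguous}. A \emph{fold} in an atomic tree is a vertex $u$
with two neighbours $v\equiv v'$ such that $w(u,v)\neq w(u,v')$. By
Lemma~\ref{lem.pure}, $u$ is the centre of a fold iff its type is mixed. The
same lemma shows that $w(c,d)$ is mixed iff $w(d,c)$ is.

\begin{lemma}\label{lem.fold}
In Lemma~\ref{lem.speed}, suppose that the trees are atomic and that three
vertices $u,v,v'$ of the common cone form a fold in both. Then
$x_1\equiv x_2$, and all corresponding vertices of the cone have the same
type.
\end{lemma}
\begin{proof}
Suppose that $d$ is finite, and let $u$ have distance $j$ from $x_i$.
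If $v$ is the parent of $u$, then the two copies of $v$ differ at depth
$d+j-1$, while the two copies of $v'$ agree at that depth. This contradicts
$v\equiv v'$ in both trees. The same applies with $v$ and $v'$ exchanged.

Otherwise $v$ and $v'$ are children of $u$. By symmetry, let $r$ be a role in
$w(u,v)$ but not in $w(u,v')$. Put $k=d+j$, and count $r^-$-neighbours in the
$\equiv_k$-class of $u_1$. The children of $v$ and $v'$ contribute equally in
the two trees, but $u$ lies in this class only in the first. So the count at
$v$ differs between the trees and the count at $v'$ does not. Again this
contradicts $v\equiv v'$.
\end{proof}

\subsection{Cores}

Let $Q$ be an ambiguous class, and fix a mixed type $a\in Q$.

\begin{definition}
A set $D$ of ordered pairs of adjacent types is \emph{outward} if for every
$(c,d)\in D$ the weight $w(d,c)$ is simple, and $(d,e)\in D$ for all $e\neq c$
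adjacent to $d$. If $(c,d)$ lies in an outward set, then $d$ is a
\emph{pendant} type with \emph{parent} $c$. The other types are \emph{core}
types. A vertex is pendant or core according to its type.
\end{definition}

Unions of outward sets are outward. A pendant type $d$ with parent $c$ is not
mixed, since $w(d,c)$ is simple and so is $w(e,d)$ for every other adjacent
$e$. Every shortest path from $d$ to $a$ therefore starts with $c$; otherwise
all its steps would lie in the outward set, and $a$ would be pendant. Thus the
parent is unique and is closer to $a$.

Now let a weighted tree belong to $Q$. By Lemma~\ref{lem.pure}, a pendant
vertex has exactly one neighbour of the parent type, and its weight towards
that neighbour is simple. Its other neighbours are pendant and have it as
their parent. A path that leaves the core vertices can hence never return to
them. So the core vertices form a nonempty subtree.

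Call a cone \emph{simple} if the weight from each of its vertices to its
parent is simple. If $W$ is covered by an atomic tree, then a simple cone of
$W$ lifts to a uniquely determined atomic cone, its \emph{unfolding}: a child
reached by the weight $k\ell$ is replaced by $k$ copies reached by $\ell$.
The cone at a pendant vertex, directed away from its parent, is simple. Its
unfolding depends only on the type of that vertex. These unfoldings are the
\emph{pendant cones} of $Q$.

We say that $Q$ has \emph{size at most} $b$ if it has at most $b$ core types
and at most $b$ pendant cones, and all its degrees are at most $b$.

\begin{lemma}\label{lem.corecone}
In an atomic tree of an ambiguous class, every core vertex has at least two
core neighbours. Every cone at a core vertex contains vertices of every type
of the class at arbitrarily large depth.
\end{lemma}
\begin{proof}
A mixed vertex has a mixed neighbour, so the core subtree has at least two
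vertices. If a core vertex $y$ had just one core neighbour $x$, then
$(\tp(x),\tp(y))$ could be added to the largest outward set, and $y$ would be
pendant. This proves the first statement. It follows that a cone at a core
vertex has core vertices at every depth.

Suppose that a cone contains no vertex of type $a$. Then each of its vertices
$z$ is farther from type $a$ than its parent $p$, and the children of $z$ are
farther still. So $p$ is the only neighbour of $z$ of its type. The pairs
$(\tp(p),\tp(z))$ thus form an outward set, and the root of the cone is
pendant. Consequently a cone at a core vertex has vertices of type $a$ at
arbitrarily large depth. Every other type occurs at a fixed distance from
each of them.
\end{proof}

\subsection{Bounding cores}

Let $\F$ be a set of atomic cones closed under subcones. It \emph{generates}
an ambiguous class if some atomic tree of that class has a member of $\F$ as a
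cone at a core vertex.

\begin{lemma}\label{lem.generated}
Let $\F$ have $n$ members, with degrees at most $\Delta$. The classes
generated by $\F$ have at most $n^2+n\Delta^3$ core types altogether. Their
pendant cones lie in $\F$ and their degrees are at most $\Delta$.
\end{lemma}
\begin{proof}
Let $A\in\F$ be a cone at a core vertex of a tree of the class $Q$. By
Lemma~\ref{lem.corecone} all types of $Q$ occur in $A$ below its root. This
gives the last statement.

A mixed type occurs at the centre $u$ of a fold below the root of $A$. The
subcone rooted at the parent of $u$ contains the fold. By
Lemma~\ref{lem.fold}, this subcone and the position of the fold in it
determine $\tp(u)$. There are at most $n\Delta^3$ such data.

Now let $c$ be a core type that is not mixed, and let $d$ be an adjacent core
type. Let $O$ be the set of pairs $(\tp(p),\tp(z))$ with $p,z\in A$ and $p$ the
parent of $z$. Let $D$ consist of the adjacent pairs $(e,f)$ with
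$(f,e)\notin O$. We check that $D$ is outward. For $(e,f)\in D$, a vertex of
type $f$ below the root of $A$ has no child of type $e$. So its parent is its
only neighbour of type $e$. Hence $w(f,e)$ is simple, and $(g,f)\notin O$ for
all $g\neq e$, as required.

As $c$ and $d$ are core types, neither $(c,d)$ nor $(d,c)$ lies in $D$, so both
lie in $O$. This gives cones $A_1,A_2\in\F$ at edges with types $(c,d)$ and
$(d,c)$. Their initial links are inverse, because $w(c,d)$ is pure. Join the
roots of $A_1$ and $A_2$ by this link. Every vertex keeps its type, by
induction on concepts. So $c$ is determined by the pair $(A_1,A_2)$.
\end{proof}

For weighted trees we assume that the core is finite, and bound its size. Put
\[
f(n,\Delta)=n^2+n\Delta^3+n(\Delta+1)^n.
\]

\begin{lemma}\label{lem.regular}
Let $W$ be covered by an atomic tree and belong to an ambiguous class $Q$
with finitely many core types. Let $B$ be a cone at a core vertex of $W$ with
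at most $n$ subcones, degrees at most $\Delta$, and infinitely many core
vertices. Then $Q$ has size at most $f(n,\Delta)$.
\end{lemma}
\begin{proof}
Some core type occurs in $B$ at arbitrarily large depth, so all types occur
in $B$. Thus there are at most $n$ pendant cones, and degrees are at most
$\Delta$. If some simple subcone sits at a core vertex, apply
Lemma~\ref{lem.generated} to the unfoldings of its subcones.

Otherwise a vertex of $B$ is core iff its subcone is not simple. Being core
then depends only on the isomorphism type of the subcone. Call a subcone
\emph{large} if it has infinitely many core vertices.

Two vertices with the same large subcone have the same type. Suppose not.
By Lemma~\ref{lem.speed}, corresponding vertices at depth $j$ in the two
copies agree up to depth $j$, but have different types. For arbitrarily large
$j$ we can choose such a pair of core vertices. This is impossible, since the
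finitely many core types are pairwise distinguished at some fixed depth.

So the vertices with large subcones have at most $n$ types. Along a downward
path of core vertices whose subcones are not large, the number of core
vertices in the subcone strictly decreases. Such a path has at most $n$
vertices. Every core type is therefore within distance $n$ of one of those $n$
types, and there are at most $n(\Delta+1)^n$ core types.
\end{proof}

\section{Exceptional trees}\label{sec.exceptional}

\begin{definition}
A locally finite atomic tree is \emph{exceptional} if it satisfies $\TS$ but
has no $\ST$-run. The class of such a tree is called exceptional too.
\end{definition}

In this section we enlarge $\ST$ so that it captures all exceptional trees,
provided that an interpolant exists.

\subsection{Finiteness}

\begin{lemma}\label{lem.partial}
Let $Z$ be a locally finite atomic model of $\TS$. Some $\Sigma$-tree with an
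$\ST$-run belongs to the class of $Z$. Every finite subtree of $Z$ without
mixed vertices has a partial $\ST$-run.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.basic}(b,c), a tree $J$ with a run realises a type of $Z$.
That type bounds the degrees within each fixed distance, so $J$ is locally
finite and belongs to the class of $Z$.

Let $u\in Z$ not be mixed, and let $u'\in J$ have the same type. By
Lemma~\ref{lem.pure}, $u$ and $u'$ have equally many neighbours with each
given link and type. A finite subtree without mixed vertices can therefore be
mapped into $J$ one vertex at a time, preserving types and links, and
bijectively on the neighbours of each vertex. Pull back the run.
\end{proof}

In particular, exceptional classes are ambiguous.

\begin{lemma}\label{lem.finite}
If a uniform interpolant exists, then one finite set of locally finite atomic
cones generates all exceptional classes.
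\end{lemma}
\begin{proof}
Let $\T'$ be an interpolant. The \emph{kind} of an ordered edge records its
link and, for both endpoints, the label and the subconcepts of $\T'$ that hold
there. For each kind that occurs in a locally finite atomic model of $\T'$,
fix one occurrence $(x,y)$ and note the kinds of the other edges leaving $y$.
Unfolding these notes gives a finite set $\F$ of cones $A_\kappa$, one for
each kind $\kappa$, closed under subcones. If a cone at an edge of kind
$\kappa$ in a model of $\T'$ is replaced by $A_\kappa$, the result is again a
model of $\T'$, by induction on subconcepts.

Let $Z$ be exceptional, and let $F$ be a finite subtree without a partial run.
Choose $k$ so that any two neighbours of vertices of $F$ that are
$\equiv_k$-equivalent in $Z$ have the same type. By
Lemma~\ref{lem.corecone} there is an edge $(x,y)$ directed away from $F$, with
$y$ a core vertex at distance greater than $k+1$ from $F$. Replace the cone at
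$(x,y)$ by the member of $\F$ of the same kind, and call the result $Z'$.

Then $Z'$ satisfies $\T'$ and hence $\TS$. Since $F$ has no partial run in
$Z'$ either, Lemma~\ref{lem.partial} gives a fold $u,v,v'$ in $Z'$ with
$u\in F$. The trees $Z$ and $Z'$ share the cone at $(y,x)$. By
Lemma~\ref{lem.speed} we have $v\equiv_k v'$ in $Z$, so $u,v,v'$ is also a fold
in $Z$. By Lemma~\ref{lem.fold}, $y$ has the same type in both trees. Thus
$Z'$ belongs to the class of $Z$, and it has a member of $\F$ as a cone at the
core vertex $y$.
\end{proof}

\subsection{Schemes}

A class of finite size has a finite description.

\begin{definition}
A \emph{scheme} consists of finitely many \emph{core colours} and
\emph{pendant colours}, each with a label. For core colours $c,d$ it gives a
finite weight $w(c,d)$, or zero. For each pendant colour it gives an atomic
link. For every colour it gives a finite multiset of pendant colours, its
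\emph{children}.

A \emph{realisation} is a $\Sigma$-tree with a label-preserving colouring in
which the vertices with core colours form a nonempty subtree. A vertex of
core colour $c$ must send total weight $w(c,d)$ to core colour $d$. The
neighbours of any vertex in the direction away from this subtree must be
exactly the prescribed children, reached by the links of their colours.
\end{definition}

A scheme has \emph{size at most} $b$ if it has at most $b$ colours of each
sort and prescribes degrees at most $b$. Up to renaming there are finitely
many such schemes.

Vertices of the same core colour in two realisations have the same type.
Indeed, colouring each vertex by the sequence of colours on the path to it
from the nearest vertex of core colour is equitable.

An ambiguous class $Q$ of size at most $b$ has a scheme of size at most $b$.
Its core colours are the core types and its pendant colours are the pendant
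cones. Every $\Sigma$-tree that belongs to $Q$ realises this scheme using all
colours, and every realisation belongs to $Q$.

\subsection{A computable bound}

\begin{lemma}\label{lem.bound}
From $\T$ and $\Sigma$ one can compute a number $b$ such that, if a uniform
interpolant exists, then every exceptional class has size at most $b$.
\end{lemma}
\begin{proof}
Let $\calL$ be the set of rooted locally finite weighted trees $W$ such that
\begin{enumerate}
\item $W$ is covered by a $\Sigma$-tree with an $\ST$-run,
\item $W$ is covered by an atomic tree without an $\ST$-run, and
\item some weight leaving the root is mixed.
\end{enumerate}
The atomic tree in 2) is locally finite and has the same types as the tree in
1), so it is exceptional. By 3) and Lemma~\ref{lem.pure}, the root is mixed
and hence core. Conversely, every exceptional class has a member in $\calL$,
by Lemmas~\ref{lem.partial} and~\ref{lem.base}. By Lemma~\ref{lem.mso},
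$\calL$ consists of the locally finite models of a computable MSO sentence
$\psi$ about profiles. Here we refine the profiles so that they separate
infinite, pure and mixed weights.

We now compute numbers $\Delta,n,b_1,n_2$ and $b$. Their computation needs no
assumption, but in proving their properties we assume that an interpolant
exists. By Lemmas~\ref{lem.finite} and~\ref{lem.generated}, the set $\Theta$
of all core types of exceptional classes is then finite, and the degrees in
$\calL$ are bounded. Let $d_0$ be a depth at which the types in $\Theta$ are
pairwise distinguished. The numbers that we compute will not depend on $d_0$.

\claim{1} One can compute a bound $\Delta$ on the degrees in $\calL$.

\claimproof{1} Take an automaton for $\psi$ as in (A2), with $s$ states and
threshold $N$. If a vertex of a member of $\calL$ had more than $sN$ children,
one child subtree could be duplicated any number of times within $\calL$. If a
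weight in a member had an infinite profile, it could be replaced by
arbitrarily large finite weights. Both contradict the boundedness of degrees.
The profiles with finitely many members, and those members, can be computed by
Presburger arithmetic. \claimend

So $\calL$ is a set of trees of bounded branching over a finite alphabet.
Compute a nondeterministic parity automaton for it, with $n$ states, and put
$b_1=f(2n,\Delta)$.

\claim{2} Let $W,W'\in\calL$ differ only in the cone at a vertex $y$ of depth
greater than $d_0$, and let the two cones have the same initial weights. Then
$y$ has the same type in $W$ and $W'$.

\claimproof{2} Apply Lemma~\ref{lem.speed} to the common cone that contains
the root. The two roots agree up to depth $d_0$. Their types lie in $\Theta$,
so they are equal. By the same lemma, the two copies of $y$ have equal types.
\claimend

\claim{3} If $W\in\calL$ has a core vertex $y$ of depth greater than
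$d_0+n+1$, then its class $Q$ has size at most $b_1$.

\claimproof{3} Fix an accepting run on $W$. First suppose that the cone at $y$
is simple. Apply (A3) to the automaton restricted to simple cones. We can
replace the cone at $y$ by a simple cone with at most $n$ subcones, staying in
$\calL$. By Claim~2, $y$ keeps its core type. Lemma~\ref{lem.generated},
applied to the unfoldings of these subcones, bounds the size of $Q$.

Otherwise some vertex $z$ in the cone at $y$ has a weight to its parent that
is not simple. Two ancestors of $y$ at depths between $d_0+1$ and $d_0+n+1$
carry the same state. Let $\sigma$ be the context between them, with the
subtrees off its main path replaced by canonical ones. Let $W_j$ result from
$W$ by replacing the original context with $j\geq1$ copies of $\sigma$.

Then $W_j\in\calL$, and $W_j$ belongs to $Q$ by Claim~2. Its root is core.
The vertex $z$ is core as well, since a pendant vertex would have a simple
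weight towards the root. So the main path through all copies of $\sigma$
consists of core vertices.

Let $W_\infty$ be the limit, in which $\sigma$ is repeated forever. It is
covered by an atomic tree, a limit of atomic covers of the $W_j$. Consider a
vertex on its main path. For each $k$, its $\equiv_k$-class agrees with the
one in $W_j$ for all large $j$. As $Q$ has finitely many core types, the vertex
has one of these types in $W_\infty$. Thus $W_\infty$ belongs to $Q$, and the
cone $\sigma^\omega$ has a core root and infinitely many core vertices. It has
at most $2n$ subcones: at most $n$ on the main path and $n$ canonical ones.
Lemma~\ref{lem.regular} applies. \claimend

For each set $\mathcal G$ of schemes of size at most $b_1$, let
$\calL_{\mathcal G}$ consist of those members of $\calL$ that are not covered by a
realisation of a scheme in $\mathcal G$. There are finitely many sets $\mathcal G$. By
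Lemma~\ref{lem.mso} we can compute automata for all $\calL_{\mathcal G}$. Let $n_2$
bound their numbers of states, and put
\[
b=\max\{b_1,\ (\Delta+1)^{n_2}+n_2\}.
\]

Now let $\mathcal G$ be the set of schemes of the exceptional classes of size at most
$b_1$. We need not know which set this is. Then $\calL_{\mathcal G}$ consists of the
members of $\calL$ in the remaining classes. By Claim~3, all their vertices of
depth greater than $d_0+n+1$ are pendant.

Let $W\in\calL_{\mathcal G}$, with an accepting run of the automaton for
$\calL_{\mathcal G}$, and let $y$ have depth $n_2+1$. A state repeats on the path to
$y$ below the root. By pumping we obtain a member of $\calL_{\mathcal G}$ in which the
same cone sits at depth greater than $d_0+n+1$. There its root is pendant, so
the cone is simple. Replacing it there by the canonical cone for its state
preserves the type of its root, by Claim~2. A pendant type determines its
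pendant cone. Hence the cone at $y$ has the same unfolding as a canonical
cone.

In $W$ itself, $y$ is not core. Otherwise Lemma~\ref{lem.corecone}, applied to
the unfolding, would give core vertices of $W$ at every depth. So all core
vertices of $W$ have depth at most $n_2$. Every pendant cone either comes from
a vertex of depth at most $n_2$ or unfolds one of the $n_2$ canonical cones.
The class of $W$ therefore has size at most $b$.
\end{proof}

\begin{proposition}\label{prop.system}
One can compute a system $\bbS$ with the following properties.
\begin{enumerate}
\item Every $\Sigma$-tree with an $\bbS$-run satisfies $\TS$.
\item If a uniform interpolant exists, then every locally finite atomic model
of $\TS$ has an $\bbS$-run.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a scheme \emph{admissible} if it has a realisation that uses all colours
and has an $\ST$-run. This is decidable by (A1). Turn each admissible scheme
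of size at most $b$ into a system, as follows. A port records the link and the
colours of both endpoints. Unless both colours are core, it also records which
endpoint is the parent. The allowed stars are those prescribed by the scheme,
with no parent at a core colour and exactly one parent at a pendant colour.
Let $\bbS$ be the disjoint union of these systems and $\ST$, with a common
threshold. Every run of $\bbS$ is a run of one of these components.

For 1), consider a run of the system of an admissible scheme. Let $J$ be a
realisation that witnesses admissibility, so that $J$ satisfies $\TS$. If a
core colour occurs in the run, then the tree is a realisation and has the same
types as $J$. Otherwise every vertex has a parent. Every ball then lies inside
the cone below some ancestor, and this cone occurs in $J$. In both cases the
tree satisfies $\TS$.

For 2), a tree without an $\ST$-run is exceptional. By Lemma~\ref{lem.bound}
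its class has a scheme of size at most $b$, and the tree realises it. By
Lemma~\ref{lem.partial} this scheme is admissible.
\end{proof}

\section{Uniform interpolation}\label{sec.interpolation}

We can now prove the two parts of Theorem~\ref{thm.main}.

\begin{theorem}[Uniform interpolants]\label{thm.ui}
It is decidable whether $\T$ has a uniform interpolant for $\Sigma$. If it has
one, then one can be computed.
\end{theorem}
\begin{proof}
This is the content of Lemma~\ref{lem.final} below.
\end{proof}

\begin{corollary}[Conservative extensions]
Given \ALCHIQ{} TBoxes $\T_0\subseteq\T$, it is decidable whether $\T$ is a
conservative extension of $\T_0$.
\end{corollary}
\begin{proof}
Let $\Sigma$ be the signature of $\T_0$. If $\T$ has no uniform interpolant for
$\Sigma$, the answer is negative. Otherwise compute one, and test whether
$\T_0$ entails it.
\end{proof}

Let $\bbS$ be the system of Proposition~\ref{prop.system}, with $p$ ports and
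threshold $N$, and put $M=4^p$. Let $\K$ be the set of locally finite atomic
trees with an $\bbS$-run.

For locally finite atomic cones, write $A\approx_m A'$ if they have the same
initial link and are isomorphic up to depth $m$. If $A$ and $B$ have inverse
initial links, let $AB$ be the tree obtained by joining their roots. The
\emph{gluing property} $(G_m)$ says:
\begin{center}
if $A\approx_m A'$, $B\approx_m B'$ and $AB,A'B'\in\K$, then $AB'\in\K$.
\end{center}

\begin{lemma}\label{lem.gluing}
The property $(G_M)$ is decidable, and it holds iff $(G_m)$ holds for some
$m$. If it holds, then $\K$ contains every locally finite atomic tree all of
whose balls of radius $M+1$ occur, with their centres, in members of $\K$.
\end{lemma}
\begin{proof}
Let $\mu(A)$ be the set of ports that the initial edge of $A$ can carry in a
partial run on $A$. Then $AB\in\K$ iff $q\in\mu(A)$ and $\bar q\in\mu(B)$ for
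some $q$. So $(G_m)$ depends only on
\[
R_m=\{(\mu(A),\mu(A'))\mid A\approx_m A'\},
\]
and it persists as $m$ grows. The set $\mu(A)$ is determined by the initial
link, the root label, and the multiset of the sets $\mu$ of the child cones.
Thus $R_{m+1}$ is a fixed function of $R_m$. The $R_m$ form a decreasing chain
of subsets of a set of size $4^p$, so $R_m=R_M$ for all $m\geq M$. We can
compute $R_M$ by (A1), representing $A$ and $A'$ as labelled subtrees of one
tree that coincide up to depth $M$.

For the last statement let $Z$ be such a tree. We show by induction that for
every finite subtree $F$, the vertices within distance $M+1$ of $F$ occur as
the corresponding neighbourhood in some $X\in\K$. For a single vertex this is
the assumption. Let $v\notin F$ be adjacent to $u\in F$. Take $X$ for $F$ and
$Y$ for $\{v\}$. On either side of the edge between $u$ and $v$, the cones of
$X$ and $Y$ are $\approx_M$-equivalent. By $(G_M)$ we may join the $u$-side of
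$X$ to the $v$-side of $Y$, and the result serves for $F\cup\{v\}$. So every
finite subtree of $Z$ has a partial run, and $Z\in\K$.
\end{proof}

We need a version of the condition on balls that also makes sense for
infinite degrees. Let $z$ be a vertex of an atomic tree, and take it as the
root. We assign a set $X_y$ of ports to each vertex $y$ of depth between $1$
and $M+1$. At depth $M+1$, let $X_y$ be the union of the sets $\mu(A)$ over all
locally finite atomic cones $A$ with the same initial link and root label as
the cone at $y$. These sets are computable by (A1). At smaller depth, let
$X_y$ contain a port $q$ with the link of the edge into $y$ if $\bar q$,
together with one port from $X_{y'}$ for each child $y'$, gives an allowed
star at $y$. Call $z$ \emph{good} if some choice of one port from $X_y$ for
each of its children $y$ gives an allowed star at $z$, and \emph{bad}
otherwise.

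In a locally finite tree, $z$ is good iff its ball of radius $M+1$ occurs in a
member of $\K$. In every tree, each step of the definition depends on the
numbers of children with a given set $X$ only up to $pN$. Indeed, among $pN$
choices some port is used at least $N$ times, and further uses of it are
invisible. So badness is expressed by a computable first-order formula.

\begin{lemma}\label{lem.final}
The TBox $\T$ has a uniform interpolant for $\Sigma$ iff
\begin{enumerate}
\item[(i)] $(G_M)$ holds, and
\item[(ii)] no rooted weighted tree is covered both by an atomic tree with a
bad root and by a $\Sigma$-tree with an $\ST$-run.
\end{enumerate}
Both conditions are decidable. If they hold, an interpolant can be computed.
\end{lemma}
\begin{proof}
Condition (i) is decidable by Lemma~\ref{lem.gluing}. Condition (ii) is
decidable by Lemma~\ref{lem.mso} and (A1), since we can compute which profiles
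are nonempty. Infinite weights and degrees are allowed in (ii).

Suppose that $\T'$ is an interpolant, with concepts of depth at most $m$. By
Proposition~\ref{prop.system}, $\K$ is the set of locally finite atomic models
of $\T'$. In the situation of $(G_m)$, every ball of radius $m$ in $AB'$ occurs
in $AB$ or in $A'B'$. So $(G_m)$ holds, and (i) follows.

If (ii) failed, there would be an atomic tree $Z$ with a bad root and with the
same types as a tree that has an $\ST$-run. Then $Z$ satisfies $\T'$. Choose
$N'$ larger than $pN$ and all numbers in $\T'$. Going down from the root,
classify the children of each vertex by their link, the subconcepts of $\T'$
that they satisfy, and their set $X$ if it is defined. In each group of more
than $N'$ children retain just $N'$. The resulting tree is locally finite,
satisfies $\T'$ and has a bad root. But it lies in $\K$, so all its vertices
are good. This contradiction proves (ii).

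Conversely, assume (i) and (ii).

\claim{4} There is a finite $\T'$ with $H\subseteq\T'\subseteq\TS$ such that
no atomic tree model of $\T'$ has a bad vertex.

\claimproof{4} Suppose not. Being a forest with atomic links is expressed by a
first-order theory. By compactness, some such forest satisfies $\TS$ and has a
bad vertex $z$. By Lemma~\ref{lem.basic}(b), some element $d$ of a model $\I$ of
$\T$ has the type of $z$. Replace the disjoint union of the forest and $\I$,
with $z$, $d$ and the two parts named, by a countable recursively saturated
structure with the same first-order theory \cite{BS}.

In this structure the colouring by types is equitable. To see this, let
$x\equiv x'$ and suppose that $x$ has $k$ $r$-successors with the type of an
element $e$. The recursive set of formulas saying that $y_1,\dots,y_k$ are
distinct $r$-successors of $x'$ that agree with $e$ on every $\Sigma$-concept
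is finitely satisfiable, and hence realised. So the numbers of such successors
of $x$ and $x'$ are equal in $\Nat\cup\{\omega\}$.

Let $Z$ be the component of $z$, and let $J$ be the tree that
Lemma~\ref{lem.basic}(c) gives for $d$, rooted at a preimage of $d$. The
colouring by types is equitable on the union of $Z$ and $J$. By
Lemma~\ref{lem.base} they cover a common rooted weighted tree, contrary to
(ii). \claimend

Take $\T'$ as in the claim. By (i) and Lemma~\ref{lem.gluing}, every locally
finite atomic model of $\T'$ lies in $\K$, and therefore satisfies $\TS$. By
Lemma~\ref{lem.basic}(a), $\T'$ entails every concept inclusion in $\TS$. It
contains the role inclusions, so it is a uniform interpolant.

To find $\T'$, enumerate the finite subsets of $\TS$ that contain $H$, and test
the property in Claim~4 using (A1).
\end{proof}

\section{Conclusions and Questions}

We have shown that the existence of uniform interpolants, and with it
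conservativity, is decidable for \ALCHIQ. Several questions remain.
\begin{enumerate}
\item What is the exact complexity of the two problems? Our proof makes
repeated use of automata for MSO, and we have not attempted to optimise it.
\item How large must the interpolants be? The search in
Lemma~\ref{lem.final} gives no explicit bound.
\item Is $\Sigma$-inseparability of two arbitrary \ALCHIQ{} TBoxes decidable?
Theorem~\ref{thm.ui} covers the case in which at least one of them has a
uniform interpolant for $\Sigma$.
\item Can the method be adapted to $\mathcal{ALCHQ}$? Without inverse roles,
a difference in one branch need not be visible in the others, so
Lemma~\ref{lem.fold} needs a replacement.
\end{enumerate}

\appendix[Proof of Lemma~\ref{lem.basic}]

Two elements of an interpretation, possibly equal, are
\emph{$\Sigma$-neighbours} if a $\Sigma$-role holds between them. If the
interpretation satisfies $H$, then the $\Sigma$-roles that hold from the first
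to the second form a link.

(a) Take a countable model of $\T'$ with an element satisfying the concept
$C$. Introduce an arrow $(d,\ell,e)$ for each connected component $\ell$ of the
link from $d$ to $e$. Its reverse is $(e,\ell^-,d)$. The walks along arrows
from the given element in which no arrow is followed by its reverse form an
atomic tree. A walk ending in $d$ has one neighbour for each arrow leaving
$d$, so it has the type of $d$.

Now choose $N$ larger than all numbers in $\T'$ and $C$. Going down from the
root, classify the children of each vertex by their link and by the
subconcepts of $\T'$ and $C$ that they satisfy. In each group of more than $N$
children retain just $N$. By induction on concepts, the remaining vertices
satisfy the same subconcepts as before.

(b) Suppose that the type is not realised in any model of $\T$. By compactness
it contains a concept $C$ with $\T\models\top\sqsubseteq\neg C$. This inclusion
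belongs to $\TS$, a contradiction. The model can be taken countable by the
L\"owenheim--Skolem theorem.

(c) Let $\Gamma$ consist of the subconcepts of $\T$ and the concept names in
$\Sigma$. A port of $\ST$ is a triple $(t,\Lambda,t')$, where
$t,t'\subseteq\Gamma$, and $\Lambda$ is a set of roles over the symbols of $\T$
and $\Sigma$ whose $\Sigma$-part is a link. This is the link of the port, and
the involution sends the port to $(t',\Lambda^-,t)$. Let the threshold $N$
exceed all numbers in $\T$.

In a model of $\T$, every ordered pair of $\Sigma$-neighbours determines a
port, through the concepts in $\Gamma$ that hold at the two elements and the
roles that hold between them. Every element thereby determines a star. Allow
exactly the stars that occur in models of $\T$. Occurrence of a given star is
expressible in two-variable logic with counting, so $\ST$ is computable.

Let a $\Sigma$-tree have a run. For each vertex $x$ choose a model $\I_x$ of
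$\T$ and an element $d_x$ with the star of $x$. Give $x$ the concept names of
$d_x$, and give each edge the roles in its port. For each neighbour $e$ of
$d_x$ that is not a $\Sigma$-neighbour, attach to $x$ the tree of walks
$d_0d_1\cdots d_k$ in $\I_x$ with $d_0=d_x$, $d_1=e$ and
$d_{i+1}\neq d_{i-1}$. Its concept names and roles are inherited from $\I_x$.
The numbers of neighbours of $x$ and $d_x$ with each port agree up to $N$. By
induction on $\Gamma$, each vertex therefore satisfies the same concepts in
$\Gamma$ as the element that it represents. Each set of roles on an edge occurs
in a model of $\T$, so the role inclusions hold as well. We have built a model
of $\T$ in which the given tree is a connected component with respect to the
$\Sigma$-roles. Hence the tree satisfies $\TS$.

Finally, let $d$ be an element of a countable model of $\T$. Take the tree of
sequences $d_0\cdots d_k$ with $d_0=d$, consecutive elements
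$\Sigma$-neighbours, and $d_{i+1}\neq d_{i-1}$. Let $g$ send a sequence to its
last element, and copy labels, links and ports along $g$. The neighbours of
$d_0\cdots d_k$ correspond bijectively to the $\Sigma$-neighbours of $d_k$, so
the ports form a run. \hfill$\square$

\end{document}
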